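\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\VC}{VC}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Mon}{\mathfrak{C}}
\newcommand{\Sh}{\mathrm{Sh}}

\title{Cofinal families in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the cofinal families that can be defined in an NIP structure. If a definable family covers each finite subset of a set $A$, then it contains a net which converges to $A$ and is indexed by a product of finitely many regular cardinals. This holds in ZFC, for all models and all cardinalities. It extends the approximation of finitely satisfiable types by sequences from countable models to arbitrary ones. It also shows that the Tukey types of directed sets in an unstable NIP theory are exactly the finite products of regular cardinals, and that every externally definable set is the limit of such a net of uniformly definable subsets. For a single NIP formula these results fail. There we show that an externally definable set of size $\aleph_\omega$ still has an infinite definable subset, and that no smaller bound is provable.
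\end{abstract}

\maketitle

\section{Introduction}

Let $\Ff$ be a family of subsets of a set $A$ which is \emph{$\omega$-cofinal}, meaning that each finite subset of $A$ lies in a member of $\Ff$. Here are two ways in which this can happen.
\begin{enumerate}
\item The set $A$ is a product $\kappa_1\times\dots\times\kappa_n$ of regular cardinals, and $\Ff$ consists of the boxes $\{a: a\leq u\}$ for $u\in A$.
\item The set $A$ is uncountable, and the members of $\Ff$ are finite.
\end{enumerate}
In the first case the members of $\Ff$ form an $n$-dimensional array which converges to $A$. In the second case no such array can be found in $\Ff$.

Finite VC-dimension does not separate the two cases. Bays, Ben-Neria, Kaplan and Simon \cite[Theorem 3.8]{BBKS} found an $\omega$-cofinal family of finite subsets of $\omega_1$ with VC-dimension $2$, and Ben-Neria, Kaplan and Peterzil went further.

\begin{fct}[{\cite{BKP}}]\label{fct:BKP}
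Let $n<\omega$. It is consistent that some $\omega$-cofinal $\Ff\subseteq[\omega_n]^{<\omega}$ has VC-dimension $n+1$. For regular uncountable $\theta$, ZFC proves that some $\omega$-cofinal $\Ff\subseteq[\theta^{+n}]^{<\theta}$ has VC-dimension $n+1$.
\end{fct}

The corresponding existence problem for lattices of size $\aleph_2$ is independent of ZFC, relative to a Mahlo cardinal, by work of Notaro \cite{Not}. The interest of these families comes from model theory, through the next result.

\begin{fct}[{\cite[Theorem 4.1]{BBKS}}]\label{fct:BBKS}
If $\theta$ is infinite, $|A|>\theta$ and $\Ff\subseteq[A]^{<\theta}$ is $\omega$-cofinal, then the structure $(A,\Ff,\in)$ has IP.
\end{fct}

This excludes one kind of family from NIP structures, and leaves open what the remaining ones look like.

\begin{que}\label{que:main}
Which cofinal families occur in NIP structures?
\end{que}

We show that the first example is the only source of cofinality there. Call a product of finitely many distinct infinite regular cardinals, ordered coordinatewise, a \emph{grid}.

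\begin{thm}[Theorem \ref{thm:net}]\label{intro:net}
Let $\Ff$ be an $\omega$-cofinal family on a set $A$, definable in an NIP structure. Then there are members $F_u$ of $\Ff$, indexed by a grid, such that each point of $A$ belongs to $F_u$ for all sufficiently large $u$.
\end{thm}

The set $A$ need not be definable, and nothing is assumed about saturation, the language or cardinal arithmetic. Every grid is needed for some family.

Simon \cite{SimR,SimI} showed that in NIP, a $\phi$-type which is finitely satisfiable in a \emph{countable} model is the limit of a sequence from that model. This is the model-theoretic form of a theorem of Bourgain, Fremlin and Talagrand \cite{BFT}. Sequences do not suffice for uncountable models, as cuts in linear orders show. Grids do.

\begin{thm}[Theorem \ref{thm:coheir}]\label{intro:coheir}
Let $M$ be an NIP structure of any size. Every global $\phi$-type which is finitely satisfiable in $M$ is the limit of a net of points of $M$ indexed by a grid.
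\end{thm}

Next we classify the cofinal types that a first order theory can contain. A directed set $P$ is \emph{traced} in $M$ if it can be identified with a subset of some $M^n$ so that its order is the restriction of a definable relation.

\begin{thm}[Theorem \ref{thm:tukey} and Corollary \ref{cor:trichotomy}]\label{intro:tukey}
Let $T$ be a complete theory. Up to Tukey equivalence, the directed sets traced in models of $T$ are:
\begin{enumerate}
\item the one-point set, if $T$ is stable;
\item exactly the grids, if $T$ is unstable and NIP;
\item all directed sets, if $T$ has IP.
\end{enumerate}
In (2), the number of factors of the grid is at most the VC-dimension of the order.
\end{thm}

For comparison, under CH there are $2^{\aleph_1}$ Tukey types of directed sets of size $\aleph_1$ \cite{Tod}. Only four of them occur in NIP theories.

Finally we return to the problem behind \cite{BBKS}. Chernikov and Simon \cite{CS} asked whether an uncountable externally definable set in an NIP structure has an infinite definable subset, and Fact \ref{fct:BBKS} was proved in order to show that it does. We obtain a description of the whole set, and a counterpart for a single formula.

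\begin{thm}[Theorems \ref{thm:ext} and \ref{thm:local}]\label{intro:ext}
Let $Y$ be externally definable in a structure $M$.
\begin{enumerate}
\item If $M$ is NIP, then $Y$ is the limit of a net of uniformly definable subsets of $Y$, indexed by a grid.
\item If the formula defining $Y$ is NIP and $|Y|\geq\aleph_\omega$, then $Y$ has an infinite definable subset.
\end{enumerate}
\end{thm}

By Fact \ref{fct:BKP}, ZFC does not prove (2) with any $\aleph_n$ in place of $\aleph_\omega$.

Apart from Fact \ref{fct:BBKS} and Simon's theorem, the closest earlier work is Shelah's analysis of types over saturated models \cite{Sh900,Sh950}. It uses indiscernible sequences of regular lengths, and its main results concern cardinals above $\beth_\omega$. Definable directed sets in o-minimal structures were studied by And\'ujar Guerrero, Thomas and Walsberg \cite{AGTW}. In order theory, Pouzet reached the conclusion of Theorem \ref{intro:tukey}(2) for directed sets without infinite antichains; see \cite{MP}.

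\subsection*{A word on the proofs}

Theorems \ref{intro:net} and \ref{intro:coheir} are proved together, by induction on cardinality. Three known ideas enter, and we prove each in the form we need. Lemma \ref{lem:decomp} is a local form of Shelah's decomposition of types \cite{Sh900}. Lemma \ref{lem:atoms} is a splitting argument of the kind used in \cite[Lemma 4.2]{BBKS}; compare the polarized partition theorems of \cite[\S4A]{Sh950}. Lemma \ref{lem:transfer} adapts Simon's argument from \cite{SimI}.

For $|A|=\kappa$ regular, the decomposition presents $A$ as an iterated limit. The inner limit is along an ultrafilter on a set of size less than $\kappa$, and the outer limit is along $\kappa$. The new step is to exchange these two limits, and to do it so that the remaining problem is expressed by one formula over a smaller model. The families of Fact \ref{fct:BKP} show that this step needs NIP for formulas other than the one we started with.

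\section{Preliminaries and grids}

\subsection{Definable and traced families}

Structures are infinite, tuples are finite, and definable means definable with parameters. We work inside a sufficiently saturated and homogeneous elementary extension $\Mon$ of the structure at hand. A family \emph{shatters} a set $s$ if each subset of $s$ is the intersection of $s$ with a member of the family. Its \emph{VC-dimension} is the supremum of the sizes of the finite sets it shatters. A formula $\phi(x,y)$ is \emph{NIP} if the family of sets $\phi(b,M)$ has finite VC-dimension, and a structure is NIP if all formulas are. See \cite{SimG} for background.

\begin{defn}
Let $A\subseteq M^y$ and $Z\subseteq M^x$, and let $\phi(x,y)$ be a formula. The family $\Ff=\{\phi(b,A):b\in Z\}$ is said to be \emph{traced} in $M$. If $Z$ is definable, we say that $\Ff$ is \emph{definable} in $M$. In both cases $A$ is arbitrary.
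\end{defn}

Let $(b_i)_{i\in I}$ be tuples from $M$, let $D$ be an ultrafilter on $I$, and let $M\subseteq C\subseteq\Mon$ be small. A \emph{$D$-limit of $(b_i)$ over $C$} is a tuple which satisfies exactly those formulas over $C$ that $b_i$ satisfies for $D$-most $i$. If $D$ is an ultrafilter on a set of tuples, we speak simply of a $D$-limit.

A set $Y\subseteq M^y$ is \emph{externally definable} if it has the form $\phi(b,M)$ with $b\in\Mon^x$. The expansion of $M$ by all such sets is denoted $M^{\Sh}$.

\begin{fct}[Shelah \cite{Sh783}]\label{fct:Sh}
If $M$ is NIP, then so is $M^{\Sh}$.
\end{fct}

\begin{fct}[Chernikov and Simon \cite{CS}]\label{fct:honest}
Let $Y$ be externally definable in an NIP structure $M$. There is a formula $\psi(y,z)$, called an \emph{honest definition} of $Y$, such that for each finite $s\subseteq Y$ some $m\in M^z$ satisfies $s\subseteq\psi(M,m)\subseteq Y$.
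\end{fct}

\subsection{Grids}

Regular cardinals are infinite. For a finite set $K$ of regular cardinals, $\Pi K$ is the grid $\prod_{\kappa\in K}\kappa$. If $K=\emptyset$, this is a single point. A property of $u\in\Pi K$ holds \emph{eventually} if it holds for all $u$ above some $u_0$.

\begin{lem}\label{lem:grid}
Let $S$ be infinite and let $t:S\to\Pi K$. Put $S_u=\{a\in S:t(a)\leq u\}$.
\begin{enumerate}
\item For each cardinal $\mu<|S|$ there is $u$ with $|S_u|\geq\mu$.
\item If $\cof|S|\notin K$, there is $u$ with $|S_u|=|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\nu$ be regular and let $(u_\alpha)_{\alpha<\nu}$ be a sequence in $\Pi K$. On some unbounded $X\subseteq\nu$, every coordinate $\kappa\neq\nu$ is bounded. For $\kappa<\nu$ this is the pigeonhole principle, and for $\kappa>\nu$ it is automatic. So the sequence is bounded on each proper initial segment of $X$, and on all of $X$ if $\nu\notin K$.

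Taking $\nu=\mu^+$ gives (1) for infinite $\mu$, and finite $\mu$ is trivial. Taking $\nu=|S|$ gives (2) when $|S|$ is regular. If $|S|$ is singular, let $(\mu_\alpha)_{\alpha<\cof|S|}$ increase to $|S|$, choose $u_\alpha$ for $\mu_\alpha$ by (1), and apply the observation to $(u_\alpha)$.
\end{proof}

For directed partial orders $P$ and $Q$, write $P\leq_T Q$ if there is a map $P\to Q$ under which preimages of bounded sets are bounded. They are \emph{Tukey equivalent} if $P\leq_TQ\leq_TP$. By Lemma \ref{lem:grid}(2), a regular $\kappa$ satisfies $\kappa\leq_T\Pi K$ exactly when $\kappa\in K$. So different grids have different Tukey types.

\section{Two consequences of NIP}

Throughout this section $M$ is NIP. A long sequence need not have a convergent subsequence of the same length. The first lemma is our substitute.

\begin{lem}\label{lem:atoms}
Let $\kappa$ be regular, let $\chi(v,w)$ be a formula, and let $(e_\beta)_{\beta<\kappa}$ be a sequence in $M^w$. There are unbounded sets $X_1,\dots,X_k\subseteq\kappa$ such that for each $h\in M^v$, the truth value of $\chi(h,e_\beta)$ is eventually constant on at least one $X_i$.
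\end{lem}

\begin{proof}
Consider sequences $h_1,\dots,h_m\in M^v$ such that for each $\eta\subseteq\{1,\dots,m\}$ the set
\[
X_\eta=\{\beta<\kappa:\text{for all }j,\ \chi(h_j,e_\beta)\text{ holds if and only if }j\in\eta\}
\]
is unbounded. The empty sequence is one of them. Any such sequence is shattered by the sets $\chi(M,e_\beta)$, so there is one of maximal length. Its sets $X_\eta$ are as required, since a counterexample $h$ would extend it.
\end{proof}

The second lemma says that, after naming a tuple which is finitely satisfiable in a small set, each small part of a type follows from one formula.

\begin{lem}\label{lem:decomp}
Let $\pi(x)=\{\phi(x,a):a\in A\}$ be consistent, where $A\subseteq M^y$, and let $\nu$ be an infinite cardinal. There are a realization $d$ of $\pi$, a tuple $c\in\Mon^z$ and an ultrafilter $D$ on a set $B\subseteq M^z$ such that:
\begin{enumerate}
\item $|B|<\nu$, and $c$ is a $D$-limit over $M$;
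\item for each $C\in[A]^{<\nu}$, some formula $\sigma(x,c,e)\in\tp(d/Mc)$, with $e$ in $M$, implies $\phi(x,a)$ for all $a\in C$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a realization $d$ of $\pi$ together with pairs $c_i=(c_i^0,c_i^1)$, for $i<n$, such that:
\begin{enumerate}
\item[(a)] $\tp(c_i/Mc_{<i})$ is finitely satisfiable in $C_i\times C_i$ for some $C_i\in[A]^{<\nu}$;
\item[(b)] $c_i^0$ and $c_i^1$ have the same type over $Mc_{<i}$;
\item[(c)] $\phi(d,c_i^0)$ and $\neg\phi(d,c_i^1)$ hold.
\end{enumerate}

We claim that for each $\eta\in2^n$, the tuples $(c_i^{\eta(i)})_{i<n}$ and $(c_i^0)_{i<n}$ have the same type over $M$. Suppose that $g=(c_j^{\eta(j)})_{j<i}$ and $g'=(c_j^0)_{j<i}$ have the same type over $M$. Then $gc_i^{\eta(i)}\equiv_Mgc_i^0$ by (b). Also $gc_i^0\equiv_Mg'c_i^0$, since by (a) a formula $\chi(g,c_i^0)\wedge\neg\chi(g',c_i^0)$ over $M$ would remain true with an element of $M$ in place of $c_i^0$. The claim follows by induction.

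By the claim and (c), the instances of $\phi$ shatter $\{c_i^0:i<n\}$. So we can choose $d$ and $c=(c_i)_{i<n}$ with $n$ maximal. Let $B=\prod_{i<n}(C_i\times C_i)$. Applying (a) to $c_{n-1},\dots,c_0$ in turn shows that $\tp(c/M)$ is finitely satisfiable in $B$. This gives $D$ as in (1).

Suppose that (2) fails for $C$, and let $r(x)=\tp(d/Mc)$. The sets
\[
\{a\in C:\sigma(x)\wedge\neg\phi(x,a)\text{ is consistent}\},\qquad\sigma\in r,
\]
have the finite intersection property. Let $\Uu$ be an ultrafilter on $C$ containing them, and let $c_n^1$ be a $\Uu$-limit over $Mc$. Then $r(x)\cup\{\neg\phi(x,c_n^1)\}$ has a realization $d'$. Let $c_n^0$ be a $\Uu$-limit over $Mc\,c_n^1d'$. Since $d'$ realizes $\pi$, we have $\phi(d',c_n^0)$. The pair $c_n=(c_n^0,c_n^1)$ satisfies (b). It also satisfies (a) with $C_n=C$, because in any formula over $Mc$ we can replace first $c_n^0$ and then $c_n^1$ by elements of $C$. So $d'$ and $c_0,\dots,c_n$ contradict the maximality of $n$.
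\end{proof}

\section{Convergent nets}

We now state the two main theorems in the form in which we prove them.

\begin{thm}\label{thm:net}
Let $M$ be NIP, and let $\pi(x)$ be a consistent set of instances of finitely many formulas, with parameters in $M$. There are a finite set $K$ of regular cardinals, each at most $|\pi|$, and a net $(b_u)_{u\in\Pi K}$ in $M^x$ which eventually satisfies each formula of $\pi$.
\end{thm}

For a definable $\omega$-cofinal family $\{\phi(b,A):b\in Z\}$, the set $\{x\in Z\wedge\phi(x,a):a\in A\}$ is consistent. So Theorem \ref{thm:net} gives Theorem \ref{intro:net}.

\begin{thm}\label{thm:coheir}
Let $M$ be NIP, let $D$ be an ultrafilter on $M^x$, and let $\phi(x,y)$ be a formula. There are a finite set $K$ of regular cardinals, each at most $|M|$, and a net $(b_u)_{u\in\Pi K}$ in $M^x$ such that for each $h\in\Mon^y$, eventually
\[
\phi(b_u,h)\text{ holds}\iff\phi(M,h)\in D.
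\]
\end{thm}

Here $h$ ranges over all of $\Mon^y$, so the net must meet many more than $|M|$ requirements. The next lemma reduces their number to $|M|$.

\begin{lem}\label{lem:transfer}
If Theorem \ref{thm:net} holds whenever $|\pi|\leq\mu$, then Theorem \ref{thm:coheir} holds whenever $|M|\leq\mu$.
\end{lem}

\begin{proof}
For $k\geq1$ let $c_k$ be a $D$-limit over $Mc_{<k}$. The sequence $(c_k)$ is indiscernible. So by NIP there is $r$ such that $(c_1,\dots,c_r)$ satisfies
\[
\xi(x_1,\dots,x_r):=\neg\exists y\bigwedge_{1\leq i<r}\big(\phi(x_i,y)\leftrightarrow\neg\phi(x_{i+1},y)\big).
\]
Consider the subsets of $M^x$ defined by the formulas $\xi(c_{<k},x,\bar m)$, where $1\leq k\leq r$ and $\bar m\in(M^x)^{r-k}$. From each such set and its complement, select the one that belongs to $D$. The selected sets form a consistent set of at most $|M|$ instances of finitely many formulas of $M^{\Sh}$. By Fact \ref{fct:Sh} and the hypothesis, some net $(b_u)_{u\in\Pi K}$, with all members of $K$ at most $|M|$, eventually lies in each selected set.

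Suppose that this net fails for some $h$. Then the $u$ for which $\phi(b_u,h)$ has the wrong truth value are cofinal in $\Pi K$. Take an ultrafilter on $\Pi K$ containing the set of these $u$ and all sets $\{u:u\geq u_0\}$, and let $D'$ be its image under $u\mapsto b_u$. Then $D'$ contains all the selected sets, but $D$ and $D'$ disagree on $\phi(M,h)$.

For $1\leq k\leq r$, let $a_k$ be a limit over $Mha_{<k}$, along $D$ if $k$ is odd and along $D'$ if $k$ is even. We show by induction on $k$ that
\[
\xi(a_{\leq k},\bar m)\leftrightarrow\xi(c_{\leq k},\bar m)\qquad\text{for all }\bar m\in(M^x)^{r-k}.
\]
This is trivial for $k=0$. For $k\geq1$, the induction hypothesis says that $\xi(a_{<k},x,\bar m)$ and $\xi(c_{<k},x,\bar m)$ define the same subset of $M^x$. This subset is in $D$ if and only if it is in $D'$. Hence both sides of the equivalence hold exactly when it is in $D$.

For $k=r$ we get $\xi(a_1,\dots,a_r)$. This is false, since the truth values of $\phi(a_k,h)$ alternate.
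\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:net} and \ref{thm:coheir}]
By Lemma \ref{lem:transfer} it is enough to prove Theorem \ref{thm:net}. We use induction on $\nu=|\pi|$, for all NIP structures at once. If $\pi$ is finite, take $K=\emptyset$. If $\pi$ is countably infinite, take $K=\{\omega\}$ and let $b_n$ satisfy the first $n$ formulas.

Suppose that $\nu$ is uncountable. By the induction hypothesis and Lemma \ref{lem:transfer}, Theorem \ref{thm:coheir} holds for structures of size less than $\nu$. Coding finitely many formulas into one, we may assume that $\pi=\{\phi(x,a):a\in A\}$ with $|A|=\nu$. Passing to a reduct, we may assume that the language is countable. Let $d$, $c$, $B$ and $D$ be given by Lemma \ref{lem:decomp}. Write $A$ as an increasing union of sets $C_\beta$ of size less than $\nu$, for $\beta<\cof\nu$.

\medskip
\noindent\emph{The singular case.}
For each $\beta<\cof\nu$, choose a formula $\sigma_\beta(x,z)$ over $M$ such that $\sigma_\beta(x,c)$ is consistent and implies $\phi(x,a)$ for all $a\in C_\beta$. Whenever $c'\in B$ and $\sigma_\beta(x,c')$ is consistent, choose a solution of it in $M$. Fewer than $\nu$ solutions are chosen, so they lie in some $M_0\prec M$ with $|M_0|<\nu$.

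A finite $s\subseteq A$ lies in some $C_\beta$. For $D$-most $c'$, the formula $\sigma_\beta(x,c')$ is consistent and implies $\phi(x,a)$ for all $a\in s$. Thus $\pi$ is finitely satisfiable in $M_0$. Take an ultrafilter on $M_0^x$ containing all the sets $\phi(M_0,a)$ for $a\in A$, and apply Theorem \ref{thm:coheir} to $M_0$. This gives the required net.

\medskip
\noindent\emph{The regular case.}
Write $\kappa$ for $\nu$. A \emph{system} is a formula $\sigma(x,z,w)$ together with a sequence $(e_\beta)_{\beta<\kappa}$ in $M^w$ such that $\sigma(d,c,e_\beta)$ holds for all $\beta$. Put
\[
\sigma^*(z,y,w):=\forall x\,\big(\sigma(x,z,w)\to\phi(x,y)\big).
\]
Apply Lemma \ref{lem:decomp}(2) to each $C_\beta$. As there are only countably many formulas, we can pass to a subsequence and obtain a system $(\sigma_0,(e^0_\beta))$ such that
\begin{equation}\label{eq:start}
\text{for each $a\in A$, for all large $\beta$, for $D$-most $c'$:}\quad\sigma_0^*(c',a,e_\beta^0).
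\end{equation}

We will use the following observation twice.
\begin{itemize}
\item[$(\dagger)$] Let $X\subseteq\kappa$ be unbounded, and let $T_\beta\in D$ for all large $\beta$. Then $D$-most $c'$ belong to $T_\beta$ for unboundedly many $\beta\in X$.
\end{itemize}
Indeed, since $|B|<\kappa$, the set of the remaining $c'$ is disjoint from $T_\beta$ for all large $\beta\in X$, so it is not in $D$.

We define the \emph{merge} of a system $(\sigma,(e_\beta))$ as follows. Let $X_1,\dots,X_k$ be given by Lemma \ref{lem:atoms} for the formula $\sigma^*$, with $v=(z,y)$. Let $\beta(i)$ denote the $\beta$-th element of $X_i$, and put
\[
\hat\sigma(x,z,w_1,\dots,w_k):=\bigwedge_{i=1}^k\sigma(x,z,w_i),\qquad\hat e_\beta:=(e_{\beta(1)},\dots,e_{\beta(k)}).
\]
Then $(\hat\sigma,(\hat e_\beta))$ is again a system, and it has the following property.
\begin{itemize}
\item[$(\ddagger)$] Let $c'\in M^z$ and $a\in M^y$. Suppose that for every $i$, the formula $\sigma^*(c',a,e_\beta)$ holds for unboundedly many $\beta\in X_i$. Then $\hat\sigma^*(c',a,\hat e_\beta)$ holds for all large $\beta$.
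\end{itemize}
Indeed, the truth value of $\sigma^*(c',a,e_\beta)$ is eventually constant on some $X_i$, so it is eventually true there. For large $\beta$, the $i$-th conjunct of $\hat\sigma(x,c',\hat e_\beta)$ then implies $\phi(x,a)$.

\smallskip
\emph{Step 1: exchanging the limits.}
Let $(\sigma_1,(e^1_\beta))$ be the merge of $(\sigma_0,(e^0_\beta))$. Fix $a\in A$. By \eqref{eq:start} and $(\dagger)$, applied to each of the finitely many sets $X_i$, the hypothesis of $(\ddagger)$ holds for $D$-most $c'$. Therefore
\begin{equation}\label{eq:exchange}
\text{for each $a\in A$, for $D$-most $c'$, for all large $\beta$:}\quad\sigma_1^*(c',a,e_\beta^1).
\end{equation}

\smallskip
\emph{Step 2: passing to a single formula.}
Let $(\sigma_2,(e^2_\beta))$ be the merge of $(\sigma_1,(e^1_\beta))$, formed with sets $X'_1,\dots,X'_l$. For each $\beta$, the formula $\exists x\,\sigma_2(x,z,e_\beta^2)$ holds of $c$, and so of $D$-most $c'$. Apply Lemma \ref{lem:atoms} to $\exists x\,\sigma_2$, and apply $(\dagger)$ to each of the resulting sets. For $D$-most $c'$, the formula $\exists x\,\sigma_2(x,c',e^2_\beta)$ is then eventually true on one of these finitely many sets. As $D$ is an ultrafilter, there is one unbounded $X\subseteq\kappa$ such that
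\begin{equation}\label{eq:con}
\text{for $D$-most $c'$, for all large $\beta\in X$:}\quad\exists x\,\sigma_2(x,c',e_\beta^2).
\end{equation}
Let $\Uu$ be an ultrafilter on $\kappa$ which contains $X$ and no bounded set. Let $g=(g_1,\dots,g_l)$ be a $\Uu$-limit of $(e_\beta^2)$ over $M$, and put
\[
\Phi(z,y,g):=\exists x\,\sigma_2(x,z,g)\ \wedge\ \bigwedge_{i=1}^l\sigma_1^*(z,y,g_i).
\]
By \eqref{eq:exchange} and \eqref{eq:con}, for each $a\in A$ we have $\Phi(c',a,g)$ for $D$-most $c'$.

Conversely, suppose that $c'\in M^z$ and $a\in A$ satisfy $\Phi(c',a,g)$. Then:
\begin{itemize}
\item[(i)] $\sigma_2(x,c',e_\beta^2)$ is consistent for unboundedly many $\beta$;
\item[(ii)] $\sigma_2(x,c',e_\beta^2)$ implies $\phi(x,a)$ for all large $\beta$.
\end{itemize}
The first conjunct of $\Phi$ gives (i). For each $i$, the conjunct $\sigma_1^*(c',a,g_i)$ shows that $\sigma_1^*(c',a,e^1_\beta)$ holds for unboundedly many $\beta\in X'_i$. So (ii) follows from $(\ddagger)$.

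\smallskip
\emph{Step 3: the net.}
Take $M_0\prec M$ with $B\subseteq M_0^z$ and $|M_0|<\kappa$, and regard $D$ as an ultrafilter on $M_0^z$. Apply Theorem \ref{thm:coheir} to $M_0$, $D$ and $\Phi$. We get a finite set $K_0$ of regular cardinals below $\kappa$ and a net $(c_v)_{v\in\Pi K_0}$ in $M_0^z$ such that, for each $a\in A$, eventually $\Phi(c_v,a,g)$.

For $v\in\Pi K_0$ and $\beta<\kappa$, let $b_{v,\beta}\in M^x$ be a solution of $\sigma_2(x,c_v,e^2_\gamma)$ for some $\gamma\geq\beta$, if there is one. Otherwise choose $b_{v,\beta}$ arbitrarily.

Fix $a\in A$, and take $v_0$ such that $\Phi(c_v,a,g)$ holds for all $v\geq v_0$. By (i) and (ii), for each $v\geq v_0$ there is $\beta_v<\kappa$ such that $\phi(b_{v,\beta},a)$ holds for all $\beta\geq\beta_v$. Since $|\Pi K_0|<\kappa$, the ordinals $\beta_v$ have an upper bound $\beta^*<\kappa$. Thus $\phi(b_{v,\beta},a)$ holds for all $(v,\beta)\geq(v_0,\beta^*)$. So the net $(b_{v,\beta})$, indexed by $\Pi(K_0\cup\{\kappa\})$, is as required.
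\end{proof}

\begin{rem}\label{rem:sharp}
Every grid is needed. The boxes in $\Pi K$ are definable in the disjoint union of the linear orders $\kappa\in K$, which is NIP. If a net of boxes indexed by $\Pi K'$ converges to $\Pi K$, then $\Pi K\leq_T\Pi K'$, so $K\subseteq K'$.

For countable $M$, Theorem \ref{thm:coheir} needs only that $\phi$ is NIP \cite{SimR}. This is false at $\aleph_1$. Take $M=(\omega_1,\Ff,\in)$, with $\Ff$ the family of \cite[Theorem 3.8]{BBKS}. By Lemma \ref{lem:grid}(1), a net in $\Ff$ indexed by a grid and converging to $\omega_1$ would have an infinite member.
\end{rem}

\section{Externally definable sets and directed sets}

\begin{thm}\label{thm:ext}
Let $Y$ be externally definable in an NIP structure $M$, and let $\psi$ be an honest definition of $Y$. There is a net of sets $W_u=\psi(M,m_u)\subseteq Y$, indexed by a grid $\Pi K$, such that each point of $Y$ eventually belongs to $W_u$. Moreover, for each infinite $S\subseteq Y$:
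\begin{enumerate}
\item for every $\mu<|S|$, some $W_u$ contains $\mu$ points of $S$;
\item if $\cof|S|\notin K$, some $W_u$ contains $|S|$ points of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
The sets $\psi(M,m)$ that are contained in $Y$ form an $\omega$-cofinal family on $Y$. This family is definable in $M^{\Sh}$, so Fact \ref{fct:Sh} and Theorem \ref{thm:net} give the net. For $a\in Y$, choose $t(a)\in\Pi K$ such that $a\in W_u$ for all $u\geq t(a)$. Now apply Lemma \ref{lem:grid}.
\end{proof}

The case $S=Y$ of (1) is the main theorem of \cite{BBKS}. Next we drop the assumption that the family is definable, at the price of allowing finite unions.

\begin{prop}\label{prop:traced}
Let $\Ff$ be an $\omega$-cofinal family on $A$ which is traced in an NIP structure. There are a grid $\Pi K$ and a map $t:A\to\Pi K$ such that each set $\{a:t(a)\leq u\}$ is covered by finitely many members of $\Ff$.
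\end{prop}

\begin{proof}
Write $\Ff=\{\phi(b,A):b\in Z\}$, with $A$ and $Z$ in the NIP structure $M$. Let $N\succ M$ be $|M|^+$-saturated. Take an ultrafilter on $Z$ containing the sets $\phi(Z,a)$ for $a\in A$, and let $b^*$ be its limit over $N$. The set $Y=\phi(b^*,N)$ is externally definable in $N$, and
\[
A\subseteq Y\subseteq\bigcup_{b\in Z}\phi(b,N).
\]
By saturation, each definable subset of $Y$ is covered by finitely many of the sets $\phi(b,N)$ with $b\in Z$. Apply Theorem \ref{thm:ext} to $Y$, and choose $t(a)$ such that $a\in W_u$ for all $u\geq t(a)$.
\end{proof}

This strengthens Fact \ref{fct:BBKS}. The families of Fact \ref{fct:BKP} with $n\geq1$ cannot even be embedded into a relation definable in an NIP structure.

\begin{cor}\label{cor:notrace}
If $\theta$ is infinite, $|A|>\theta$ and $\Ff\subseteq[A]^{<\theta}$ is $\omega$-cofinal, then $\Ff$ is not traced in any NIP structure. Consequently, there is a class of finite set systems of VC-dimension at most $2$ such that no formula of an NIP theory traces all of them.
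\end{cor}

\begin{proof}
Otherwise Proposition \ref{prop:traced} and Lemma \ref{lem:grid}(1) give a set of size $\theta$ which is covered by finitely many sets of size less than $\theta$. For the second statement, take the finite subsystems of the family of \cite[Theorem 3.8]{BBKS} and use compactness.
\end{proof}

We turn to directed sets. The next lemma, which uses no model theory, will bound the number of factors.

\begin{lem}\label{lem:pattern}
Let $P$ be directed, and let $\kappa_1<\dots<\kappa_n$ be regular cardinals with $\kappa_i\leq_TP$. For each $m<\omega$ there are $p_{i,l}\in P$, for $1\leq i\leq n$ and $l<m$, with the following property. For every $\eta:\{1,\dots,n\}\to\{0,\dots,m\}$ there is $x\in P$ such that $p_{i,l}\leq x$ if and only if $l<\eta(i)$.
\end{lem}

\begin{proof}
The range of a map witnessing $\kappa_i\leq_TP$ is a set $Q_i\subseteq P$ of size $\kappa_i$ whose bounded subsets have size less than $\kappa_i$. Fix an upper bound $x_s$ for each finite $s\subseteq P$.

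Choose the elements $p_{i,l}\in Q_i$ for $i=n,\dots,1$, and for each $i$ in increasing order of $l$. We require that $p_{i,l}\not\leq x_s$ for every finite $s$ consisting of elements of $Q_1\cup\dots\cup Q_{i-1}$ and elements already chosen. There are fewer than $\kappa_i$ such sets $s$, so this is possible. Given $\eta$, take $x=x_s$ for $s=\{p_{i,l}:l<\eta(i)\}$.
\end{proof}

\begin{thm}\label{thm:tukey}
A directed set $P$ which is traced in an NIP structure is Tukey equivalent to a unique grid $\Pi K$. Moreover, $|K|$ is at most the VC-dimension of the family of principal ideals of $P$, and at most the dp-rank of any definable set containing $P$.
\end{thm}

\begin{proof}
The principal ideals form a traced $\omega$-cofinal family on $P$, and a finite union of them is bounded. So Proposition \ref{prop:traced} gives a map $t$ witnessing $P\leq_T\Pi K$ for some $K$. Choose $K$ minimal under inclusion. For $u\in\Pi K$, let $p_u$ be an upper bound of $\{p:t(p)\leq u\}$.

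Suppose that $\kappa\in K$ and $\kappa\not\leq_TP$. Then each $\kappa$-sequence in $P$ is bounded on an unbounded set of indices. For $v\in\Pi(K\setminus\{\kappa\})$, choose $q_v$ above $p_{(v,\beta)}$ for unboundedly many $\beta<\kappa$. Then $q_v$ is above every $p$ such that the projection of $t(p)$ is at most $v$. Thus $P\leq_T\Pi(K\setminus\{\kappa\})$, contrary to minimality.

So for each $\kappa\in K$ there is a map $f_\kappa$ witnessing $\kappa\leq_TP$. Sending $u$ to an upper bound of the elements $f_\kappa(u_\kappa)$ shows that $\Pi K\leq_TP$. Uniqueness holds because different grids have different Tukey types.

Apply Lemma \ref{lem:pattern} to $K$. For $m=1$ it gives a set of size $|K|$ shattered by the principal ideals. For arbitrarily large $m$, consider the conditions $p_{i,2j}\leq x\wedge p_{i,2j+1}\not\leq x$, written with the formula that traces the order. For any choice of one $j$ in each row $i$, some $x\in P$ satisfies exactly the chosen conditions. By compactness there is an ict-pattern of depth $|K|$ in any definable set containing $P$, which bounds its dp-rank from below (see \cite[Chapter 4]{SimG}).
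\end{proof}

\begin{cor}\label{cor:trichotomy}
Theorem \ref{intro:tukey} holds.
\end{cor}

\begin{proof}
A directed set without a greatest element has an infinite increasing chain, so a formula tracing it has the order property. This gives (1).

If $T$ is unstable, then by compactness one formula traces every linear order, and conjunctions of copies of it trace every grid. Together with Theorem \ref{thm:tukey}, this gives (2).

If $\phi(x,y)$ has IP and $P$ is any directed set, then by compactness there are $a_p,b_p$ such that $\phi(a_p,b_q)$ holds exactly when $p\leq q$. The pairs $(a_p,b_p)$ trace $P$, which gives (3).
\end{proof}

\begin{rem}
Suppose that a topology has a basis which is a definable family in an NIP structure. By Theorem \ref{thm:tukey}, the neighbourhood filter of each point is Tukey equivalent to a grid. So a point in the closure of an arbitrary set $S$ is the limit of a net in $S$ indexed by a grid.
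\end{rem}

\section{A single NIP formula}

We now assume NIP only for the formula that defines $Y$. In place of Theorem \ref{thm:net} we use the following result of Bays, Kaplan and Simon.

\begin{fct}[{\cite[Section 5]{BKS}}]\label{fct:BKS}
For each $d<\omega$ there is $k<\omega$ with the following property. Let $M$ be any structure, let $\phi(x,y)$ have VC-dimension at most $d$, and let $p$ be a complete $\phi$-type over $M$. Then there are complete $\phi$-types $p_1,\dots,p_n$ over $M$, with $n\leq k$, such that:
\begin{enumerate}
\item each formula of $p$ belongs to more than half of the $p_i$;
\item each finite subset of $p_i$ is implied by a conjunction of at most $k$ formulas of $p_i$.
\end{enumerate}
\end{fct}

We also use the Kuratowski--Sierpi\'nski free set theorem (see \cite{EHMR}). It says that if $\theta$ is infinite, $|X|\geq\theta^{+N}$ and $f:[X]^N\to[X]^{<\theta}$, then there is $H\in[X]^{N+1}$ such that $a\notin f(H\setminus\{a\})$ for all $a\in H$.

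\begin{thm}\label{thm:local}
For each $d<\omega$ there is $N<\omega$ with the following property. Let $M$ be any structure, let $\phi(x,y)$ have VC-dimension at most $d$, and let $Y=\phi(b,M)$ with $b\in\Mon^x$. If $\theta$ is infinite and $|Y|\geq\theta^{+N}$, then $Y$ has a definable subset of size at least $\theta$.
\end{thm}

\begin{proof}
Let $k$ be as in Fact \ref{fct:BKS}. The subsets of $M^x$ defined by conjunctions of at most $k$ instances of $\phi$ and $\neg\phi$ form a family whose VC-dimension is bounded by some $e$ depending only on $d$ and $k$. Let $N=k(e+1)$.

Apply Fact \ref{fct:BKS} to the $\phi$-type of $b$ over $M$. For $I\subseteq\{1,\dots,n\}$ with $|I|>n/2$, let $Y_I$ be the set of those $a$ such that $\phi(x,a)\in p_i$ for all $i\in I$. The union of the sets $Y_I$ is $Y$, so we can fix $I$ with $|Y_I|\geq\theta^{+N}$.

For $i\in I$ and finite $E\subseteq Y_I$, let $\tau_{i,E}(x)$ be a conjunction of at most $k$ formulas of $p_i$ which implies $\phi(x,a)$ for all $a\in E$. Put
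\[
W(E)=\Big\{a\in M^y:\text{for all }i\in I,\ \bigwedge_{E'\subseteq E}\tau_{i,E'}(x)\text{ implies }\phi(x,a)\Big\}.
\]
This is a definable subset of $Y_I$. Suppose that $|W(E)|<\theta$ for all $E$, and take $H\in[Y_I]^{N+1}$ with $a\notin W(H\setminus\{a\})$ for all $a\in H$.

For each $a\in H$ there are then $i(a)\in I$ and $b_a\in M^x$ such that $\neg\phi(b_a,a)$ holds, while $\tau_{i(a),E}(b_a)$ holds for all $E\subseteq H\setminus\{a\}$. On some $H'\subseteq H$ of size $e+1$, the index $i(a)$ has a constant value $i$. For $a\in H'$ and $E\subseteq H'$, the formula $\tau_{i,E}(b_a)$ holds if and only if $a\notin E$. So the formulas $\tau_{i,E}$ shatter a set of size $e+1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:localsharp}
If some $\omega$-cofinal $\Ff\subseteq[\omega_n]^{<\omega}$ has VC-dimension $n+1$, then there is a set of size $\aleph_n$ which is externally definable by a formula of VC-dimension $n+1$ and has no infinite definable subset.
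\end{prop}

\begin{proof}
Let $M$ be an $\aleph_{n+1}$-saturated elementary extension of $(\omega_n,\Ff,\in)$. Let $b$ be a limit over $M$ along an ultrafilter on $\Ff$ which contains the sets $\{F:\alpha\in F\}$ for $\alpha<\omega_n$. The members of $\Ff$ are finite, so they gain no elements in $M$. Hence the formula $y\in b$ defines exactly $\omega_n$ in $M$. By saturation, an infinite definable set has a point outside $\omega_n$.
\end{proof}

By Fact \ref{fct:BKP}, the hypothesis is consistent for each $n$. So $\aleph_\omega$ is the least bound that ZFC provides for all NIP formulas, whereas $\aleph_1$ suffices for NIP structures.

\section{Conclusions and questions}

Theorem \ref{thm:net}, Remark \ref{rem:sharp}, Proposition \ref{prop:traced} and Theorem \ref{thm:tukey} together answer Question \ref{que:main} as follows.

\begin{thm}
Let $\Ff$ be an $\omega$-cofinal family on $A$, traced in an NIP structure.
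\begin{enumerate}
\item Some net of finite unions of members of $\Ff$, indexed by a grid, converges to $A$.
\item If $\Ff$ is definable, single members suffice. Every grid is needed for some such family.
\item If $\Ff$ is the family of principal ideals of a directed order on $A$, then this order is Tukey equivalent to a grid with at most $\VC(\Ff)$ factors.
\end{enumerate}
\end{thm}

These results concern families that live in NIP structures. They do not determine the least VC-dimension of an arbitrary cofinal family of finite subsets of $\omega_n$, which is asked for in \cite{BKP}. We also leave the following open.

\begin{que}
Can the number of factors in Theorem \ref{thm:net} be bounded in terms of the formulas alone, as it is for directed sets?
\end{que}

\begin{que}
Do single members suffice for all traced families?
\end{que}

\begin{que}
Does Theorem \ref{thm:local} hold with $N=d$? By Proposition \ref{prop:localsharp}, no smaller value is provable.
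\end{que}

\begin{thebibliography}{EHMR84}

\bibitem[AGTW21]{AGTW}
P. And\'ujar Guerrero, M. E. M. Thomas and E. Walsberg, \emph{Directed sets and topological spaces definable in o-minimal structures}, J. London Math. Soc. 104 (2021).

\bibitem[BBKS24]{BBKS}
M. Bays, O. Ben-Neria, I. Kaplan and P. Simon, \emph{On large externally definable sets in NIP}, J. Inst. Math. Jussieu 23 (2024). arXiv:2205.11792.

\bibitem[BKS25]{BKS}
M. Bays, I. Kaplan and P. Simon, \emph{Density of compressible types and some consequences}, J. Eur. Math. Soc. 27 (2025).

\bibitem[BKP25]{BKP}
O. Ben-Neria, I. Kaplan and G. Peterzil, \emph{Cofinal families of finite VC-dimension}, arXiv:2509.24744.

\bibitem[BFT78]{BFT}
J. Bourgain, D. H. Fremlin and M. Talagrand, \emph{Pointwise compact sets of Baire-measurable functions}, Amer. J. Math. 100 (1978).

\bibitem[CS13]{CS}
A. Chernikov and P. Simon, \emph{Externally definable sets and dependent pairs}, Israel J. Math. 194 (2013).

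\bibitem[EHMR84]{EHMR}
P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado, \emph{Combinatorial set theory: partition relations for cardinals}, North-Holland, 1984.

\bibitem[MP82]{MP}
E. C. Milner and M. Pouzet, \emph{On the cofinality of partially ordered sets}, in: Ordered Sets (Banff, 1981), Reidel, 1982.

\bibitem[Not26]{Not}
L. Notaro, \emph{A solution to Ditor's problem}, arXiv:2606.28844.

\bibitem[She09]{Sh783}
S. Shelah, \emph{Dependent first order theories, continued}, Israel J. Math. 173 (2009).

\bibitem[She12]{Sh950}
S. Shelah, \emph{Dependent dreams: recounting types}, arXiv:1202.5795.

\bibitem[She15]{Sh900}
S. Shelah, \emph{Dependent theories and the generic pair conjecture}, Commun. Contemp. Math. 17 (2015). arXiv:math/0702292.

\bibitem[Sim15a]{SimG}
P. Simon, \emph{A guide to NIP theories}, Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem[Sim15b]{SimI}
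P. Simon, \emph{On invariant types in NIP theories}, J. Math. Log. 15 (2015).

\bibitem[Sim15c]{SimR}
P. Simon, \emph{Rosenthal compacta and NIP formulas}, Fund. Math. 231 (2015).

\bibitem[Tod85]{Tod}
S. Todor\v{c}evi\'c, \emph{Directed sets and cofinal types}, Trans. Amer. Math. Soc. 290 (1985).

\end{thebibliography}

\end{document}
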